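# Coding and Reshaping Without Marking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Stanley proved that if $0^\sharp$ does not exist and GCH holds on $[\kappa,\kappa^{+\omega})$, then a cofinality preserving set forcing codes any subset of $\kappa^{+\omega}$ into a reshaped subset of $\kappa^+$. We give a short proof, valid for every uncountable $\kappa$. Their marking technique and fast clubs are replaced by one small constructible set, chosen before the distributivity construction begins. The hypothesis on $0^\sharp$ is used only through the statement of the Covering Lemma.

## §0. INTRODUCTION

**Theorem.** *Suppose that $0^\sharp$ does not exist. Let $\kappa$ be an uncountable cardinal, let $Z\subseteq\kappa^{+\omega}$, and suppose that $2^\lambda=\lambda^+$ for every cardinal $\lambda\in[\kappa,\kappa^{+\omega})$. Then there is a cofinality preserving forcing $\mathbf P$ of cardinality $\kappa^{+(\omega+1)}$, adding no $\kappa$-sequences of ordinals, such that whenever $G$ is $V$-generic for $\mathbf P$, there is $W\subseteq\kappa^+$ for which the following hold in $V[G]$:*

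*(a) $V[G]=V[W]$ and $Z\in L[W]$;*

*(b) $(\operatorname{card}\delta)^{L[W\cap\delta]}=\kappa$ whenever $\kappa<\delta<\kappa^+$;*

*(c) $H_{\lambda^+}=L_{\lambda^+}[W]$ and $2^\lambda=\lambda^+$ for every cardinal $\lambda\in[\kappa,\kappa^{+\omega})$.*

For $\kappa\ge\aleph_2$ this is the theorem of Shelah and Stanley [6]. Their statement contains a quantifier over $\lambda$ whose conclusion is missing. Clause (c) supplies it, following their Lemma (2.4).

We keep the overall design of [6], which combines the almost disjoint coding of Jensen and Solovay [5] with Jensen's reshaping [1]. There is one level for each cardinal $\lambda\in[\kappa,\kappa^{+\omega})$. It adds a reshaped subset of $\lambda^+$ by initial segments, and this set codes the one added at the next level. The difficulty is distributivity. After meeting a sequence of dense sets we have built a set $s\subseteq\delta$ at the lowest level, and we must show that $\delta$ is singular in $L[s]$.

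In Jensen's argument, as presented by Friedman in Lemma 1.3 of [3] and Lemma 5 of [4], the set $s$ decodes the transitive collapse of a hull. From this collapse $L[s]$ recovers the chain of models that guided the construction. This requires the dense sets to lie in the structure being coded, which need not be so for a set forcing over an arbitrary ground model.

Shelah and Stanley overcome this as follows. They prepare a predicate from which each $H_{\lambda^+}$ is constructed, build a generic for the upper levels over a collapsed model, and bound the height of that model by an embedding argument. The bound yields a club growing faster than all clubs of the model. They then mark a cofinal subset of this club in a reserved coding area, taking care that no other point of it gets marked.

We need none of these steps. The level for $\lambda$ has $\lambda^{++}$ sets to code with, and a condition restrains at most $\lambda$ of them. We meet the dense sets inside a model $M$ of size $\lambda^+$, having first fixed a constructible set $Y$ of size at most $\lambda$, cofinal in $M\cap\lambda^{++}$. No condition in $M$ reaches the end of $Y$. So at each step some member of $Y$ has an untouched coding set, which we use once and then restrain. The places where these sets are last used are cofinal in $\delta$, and they are indexed by a small constructible set. Thus $\delta$ is singular in $L[s]$, although $L[s]$ is told nothing about the dense sets.

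The use of $M$ and $Y$ is the new point. The method of making $s$ decode a collapsed initial segment of the next level comes from the Jensen–Friedman argument. Our relation "copies" is a variant of "lies on" from [3]. The treatment of the upper levels in (2.2) and the factoring in (2.5) follow [6]. Everything needed from these sources is proved below.

**SUMMARY AND ORGANIZATION.**

In §1 we define the forcing $\mathbf P$ and its tails $\mathbf P_k$. In §2, we show in (2.1) how to extend a condition, in (2.2) when a union of conditions is a condition, and in (2.3) what the generic codes. The main lemma, distributivity, is (2.4). The Theorem is deduced in (2.5), and (2.6) contains some remarks.

**NOTATION AND TERMINOLOGY.**

The hypotheses of the Theorem are in force throughout. We put $\kappa_n=\kappa^{+n}$ and $\mu=\kappa^{+\omega}$, as computed in $V$. As in [6], $p\le q$ means that $q$ is the stronger condition.

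For a set $x$ of ordinals, $\xi+x=\{\xi+\eta:\eta\in x\}$. An ordinal is *indecomposable* if it is an infinite power of $\omega$. The indecomposable ordinals are closed and unbounded in every uncountable cardinal. If $\xi<\delta$ and $\delta$ is indecomposable, then $\xi+\xi<\delta$. We write $\Gamma$ for Gödel's pairing function, so $\Gamma(0,0)=0$.

Apart from textbook facts about forcing and relative constructibility, we use only the following.

**Covering Lemma** (Jensen [2]). *If $0^\sharp$ does not exist, every set $x$ of ordinals is contained in a constructible set of cardinality at most $\operatorname{card}x+\aleph_1$.*

## §1. THE FORCINGS

**(1.1) Definition.** Let $\lambda$ be an infinite cardinal. A set $s$ of ordinals *reshapes* $(\lambda,\delta]$ if no $\gamma\in(\lambda,\delta]$ is a regular cardinal in $L[s\cap\gamma]$.

In that case $(\operatorname{card}\alpha)^{L[s\cap\alpha]}=\lambda$ for all $\alpha\in[\lambda,\delta]$. Otherwise $\gamma=(\lambda^+)^{L[s\cap\alpha]}$ would be at most $\alpha$, and would be regular in the smaller model $L[s\cap\gamma]$.

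**(1.2) Definition.** Let $\nu$ be an infinite ordinal closed under $\Gamma$. A set $X\subseteq\nu$ is a *$\nu$-code for $\alpha$* if $\{(\xi,\eta):\Gamma(\xi,\eta)\in X\}$ is a reflexive well-ordering of $\nu$ of type $\alpha$. Every code contains $0$, and no set is a code for two different ordinals.

For a set $t$ of ordinals, $X(\nu,t,\alpha)$ is the first $\nu$-code for $\alpha$ in the canonical well-ordering of $L[t\cap\alpha]$, if there is one.

**(1.3) Definition.** A set $s$ of ordinals *copies $X$ at $\xi$* if $\xi$ is indecomposable and
$$s\cap[\xi,\xi+\xi)=\xi+(X\cap\xi).$$
The blocks $[\xi,\xi+\xi)$, for $\xi$ indecomposable, are pairwise disjoint. If $\xi\notin s$, then $s$ copies no code at $\xi$.

We say that $s$ *encodes $t$ on $[\nu,\beta)$* if $t\subseteq[\nu,\beta)$ and, for every $\alpha\in[\nu,\beta)$, the code $X(\nu,t,\alpha)$ exists and
$$\alpha\in t\iff s\text{ copies }X(\nu,t,\alpha)\text{ at unboundedly many }\xi<\nu .$$
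In that case $t$ and the sequence $(X(\nu,t,\alpha):\nu\le\alpha<\beta)$ belong to $L[s]$. Indeed, $t\cap\alpha$ determines the code for $\alpha$, and this code together with $s$ determines whether $\alpha\in t$. This recursion has only $s,\nu,\beta$ as parameters and is absolute to $L[s]$.

**(1.4) Definition.** For $k<\omega$, a condition in $\mathbf P_k$ is a sequence $p=(p(n):k\le n<\omega)$ of triples $p(n)=(s_n,\delta_n,F_n)$ such that:

1. $\delta_n\in(\kappa_n,\kappa_{n+1})$ is indecomposable, and $s_n\subseteq[\kappa_n,\delta_n)$;
2. $s_n$ reshapes $(\kappa_n,\delta_n]$ and copies $Z$ at $\kappa_n$;
3. $F_n\subseteq[\kappa_{n+1},\delta_{n+1})\setminus s_{n+1}$ and $\operatorname{card}F_n\le\kappa_n$.

We call $(s_n,\delta_n)$ the *string* at level $n$ and $\delta_n$ its *length*, adding a superscript $p$ when necessary. For $\alpha\in[\kappa_{n+1},\delta_{n+1})$ put $X^p_\alpha=X(\kappa_{n+1},s_{n+1},\alpha)$. This code exists by (1.1).

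We set $p\le q$ if, for every $n\ge k$,

4. $\delta^p_n\le\delta^q_n$, $\ s^p_n=s^q_n\cap\delta^p_n$ and $F^p_n\subseteq F^q_n$;
5. for $\alpha\in F^p_n$, the set $s^q_n$ copies $X^p_\alpha$ at no $\xi\ge\delta^p_n$.

Passing to an extension changes neither the codes already defined nor the blocks below the old length. Hence $\le$ is a partial order. Conditions exist: take $s_n=\kappa_n+(Z\cap\kappa_n)$, $\delta_n=\kappa_n\cdot\omega$ and $F_n=\emptyset$. Finally, $\mathbf P=\mathbf P_0$.

## §2. THE RESULTS

**(2.1) Proposition.** *Let $p\in\mathbf P_k$, $n\ge k$, $\gamma<\kappa_{n+1}$ and $x\subseteq\kappa_n$. Let $a\subseteq[\kappa_{n+1},\delta^p_{n+1})\setminus F^p_n$ have cardinality at most $\kappa_n$. There is $q\ge p$, differing from $p$ only in the string at level $n$, such that $\delta^q_n>\gamma$, $\ x\in L[s^q_n]$, and $s^q_n$ copies each $X^p_\alpha$, $\alpha\in a$, somewhere above $\gamma$. If $a=\emptyset$, we can also have $s^q_n\subseteq\delta^p_n+\kappa_n$.*

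*Proof.* Write $\delta=\delta^p_n$. The codes $X^p_\alpha$, for $\alpha\in a\cup F^p_n$, are distinct, and there are at most $\kappa_n$ of them. So they already differ pairwise below some $\zeta<\kappa_{n+1}$. Choose distinct indecomposable $\xi_\alpha<\kappa_{n+1}$, for $\alpha\in a$, above $\zeta,\gamma,\delta$. Choose an indecomposable $\delta^q_n<\kappa_{n+1}$ above all these ordinals. Take $z\subseteq\kappa_n\setminus\{0\}$ such that $L[z]$ contains $x$ and a $\kappa_n$-code for $\delta^q_n$. Put
$$s^q_n=s^p_n\ \cup\ (\delta+z)\ \cup\ \bigcup_{\alpha\in a}\bigl(\xi_\alpha+(X^p_\alpha\cap\xi_\alpha)\bigr).$$
No ordinal in $(\delta,\delta+\kappa_n]$ is a cardinal in $L$. If $\delta+\kappa_n<\eta\le\delta^q_n$, then $L[s^q_n\cap\eta]$ contains $z$ and so collapses $\eta$. Thus $q$ is a condition.

The only indecomposable ordinals $\ge\delta$ in $s^q_n$ are the $\xi_\alpha$. By the choice of $\zeta$, no code of a member of $F^p_n$ is copied at any of them. So $p\le q$. ∎

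**(2.2) Proposition.** *Let $j\le\kappa_k$ be a limit ordinal and let $(p_i:i<j)$ be increasing in $\mathbf P_k$. Form $p$ by taking unions in each coordinate. If $\delta^p_k$ is singular in $L[s^p_k]$, then $p$ is a condition extending every $p_i$.*

*Proof.* The size requirements hold because $j\le\kappa_k$. The remaining clauses of (1.4) are inherited from the $p_i$, except for the requirement that $\delta^p_n$ not be regular in $L[s^p_n]$. For $n=k$ this is assumed.

Let $n>k$. If the lengths at level $n$ are eventually constant, there is nothing to prove. Otherwise $\delta^p_n$ has cofinality at most $\kappa_k$. By the Covering Lemma it has a constructible cofinal subset of cardinality at most $\kappa_k$. The order type of this subset is below $\kappa_{k+1}\le\delta^p_n$, so $\delta^p_n$ is singular in $L$. ∎

**(2.3)** Let $G$ be $V$-generic for $\mathbf P$. Put $W_n=\bigcup\{s^p_n:p\in G\}$ and $W=W_0$. Say that a triple $(s,\delta,F)$ is *obeyed at level $n$* if $s=W_n\cap\delta$ and, for $\alpha\in F$, the set $W_n$ copies $X(\kappa_{n+1},W_{n+1},\alpha)$ at no $\xi\ge\delta$.

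**Proposition.** *For every $n$, the set $W_n$ reshapes $(\kappa_n,\delta]$ for all $\delta<\kappa_{n+1}$, and it encodes $W_{n+1}$ on $[\kappa_{n+1},\kappa_{n+2})$. Also $W_n\in L[W]$ and $(H_{\kappa_{n+1}})^V\subseteq L[W]$. A condition $p$ belongs to $G$ iff $p(n)$ is obeyed at level $n$ for all $n$.*

*Proof.* By (2.1) the lengths at level $n$ of conditions in $G$ are unbounded in $\kappa_{n+1}$. This gives the reshaping.

Let $\alpha\in[\kappa_{n+1},\kappa_{n+2})$. If $\alpha\notin W_{n+1}$, then by density $\alpha\in F^p_n$ for some $p\in G$, so the copies of its code in $W_n$ are bounded. If $\alpha\in W_{n+1}$, then no condition in $G$ has $\alpha$ in $F_n$, so by (2.1) and density the copies are unbounded. Hence $W_n$ encodes $W_{n+1}$, and by (1.3) and induction every $W_n$ is in $L[W]$.

Again by (2.1) and density, $L[W]$ contains every subset of $\kappa_n$ from $V$. Therefore it contains every member of $(H_{\kappa_{n+1}})^V$.

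Members of $G$ are obeyed at all levels. Any two conditions obeyed at all levels are compatible: at each level take the longer string and the union of the two sets $F_n$. So such a condition is compatible with every member of $G$, and by genericity it lies in $G$. ∎

**(2.4)** We come to the main lemma.

**Lemma.** *For every $k<\omega$, the intersection of $\kappa_k$ dense open subsets of $\mathbf P_k$ is dense.*

*Proof.* Put $\lambda=\kappa_k$. We show by induction on cardinals $\rho\le\lambda$ that the intersection of $\rho$ dense open sets is dense. The finite case is trivial. If $\rho$ is singular, group the sets into $\operatorname{cf}\rho$ families, each of size less than $\rho$, and use the induction hypothesis twice. So let $\rho$ be infinite and regular, let $(D_i:i<\rho)$ be dense open sets, and let $p_0\in\mathbf P_k$.

*The choice of $M$ and $Y$.* Fix a large regular $\chi$. Since $(\lambda^+)^\lambda=\lambda^+$, there is an increasing chain $(M_i:i<\rho)$ of elementary submodels of $H_\chi$, each of cardinality $\lambda^+$ and closed under $\lambda$-sequences, with $M_i\in M_{i+1}$ and
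$$\lambda^+\cup\{\mathbf P_k,\ p_0,\ (D_i:i<\rho)\}\subseteq M_0 .$$
Let $M=\bigcup_{i<\rho}M_i$ and $\beta=M\cap\lambda^{++}$. Then $\beta$ is an ordinal of cofinality $\rho$. The model $M$ contains every sequence of fewer than $\rho$ of its elements. It also contains every bounded subset of $\beta$ of cardinality at most $\lambda$.

By the Covering Lemma, fix $Y\in L$, cofinal in $\beta$, with $\operatorname{card}Y\le\lambda$.

*The construction.* We define an increasing sequence $(p_i:i\le\rho)$ of conditions, with $p_i\in M$ for $i<\rho$. Write $(s^i,\delta^i,F^i)$ for $p_i(k)$, and $(t^i,\beta^i)$ for the string of $p_i$ at level $k+1$. Write $X_\alpha$ for the code that these conditions assign to $\alpha\in[\lambda^+,\lambda^{++})$, once one of them does so.

Given $p_i\in M$, choose $N_i\prec H_\chi$ of cardinality $\lambda$ with
$$\lambda\cup Y\cup\{\lambda,Y,p_i\}\cup\bigcup_{h<i}N_h\subseteq N_i .$$
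Then $N_i\cap\lambda^+$ is an ordinal between $\delta^i$ and $\lambda^+$. Since $p_i\in M$, we have $\beta^i+\lambda^+<\beta$. Choose $y_i\in Y$ above $\beta^i+\lambda^+$. We pass to $p_{i+1}$ in four steps. The parameters of each step lie in $M$, so by elementarity we can take its result in $M$.

(i) Use (2.1), with $a=\emptyset$, to extend the string at level $k+1$ to some $(t',\beta')$ with $y_i<\beta'$ and $y_i\notin t'$. Let $a_i=N_i\cap[\lambda^+,\beta')$. As $\beta'<\beta$, we have $a_i\in M$. Note that $y_i\in a_i\setminus F^i$.

(ii) Use (2.1) to extend the string at level $k$ beyond $N_i\cap\lambda^+$, copying each $X_\alpha$, $\alpha\in a_i\setminus F^i$, somewhere above that ordinal.

(iii) Add $a_i\setminus t'$ to the set $F_k$.

(iv) Extend the resulting condition to $p_{i+1}\in D_i$.

At a limit $j\le\rho$, let $p_j$ be the coordinatewise union of the earlier conditions. If $j<\rho$, then $p_j\in M$. By (2.2), the construction continues, and $p_\rho$ extends $p_0$ and lies in every $D_i$, once we prove the following.

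**Claim.** *If $j\le\rho$ is a limit ordinal, then $\delta^j$ is singular in $L[s^j]$.*

*Proof.* Write $s,\delta,t$ for $s^j,\delta^j,t^j$. Let $N=\bigcup_{i<j}N_i$ and $I=N\cap[\lambda^+,\beta^j)$. Since $\delta^i<N_i\cap\lambda^+<\delta^{i+1}$, we have $N\cap\lambda^+=\delta$.

Each $\alpha\in I$ belongs to $a_i$ for all sufficiently large $i<j$. If $\alpha\in t$, then $\alpha$ belongs to no $F^i$, and (ii) applies to it at all these stages. If $\alpha\notin t$, then (iii) puts it into some $F^{i+1}$, and $s$ does not copy $X_\alpha$ at or above $\delta^{i+1}$. So for $\alpha\in I$,
$$\alpha\in t\iff s\text{ copies }X_\alpha\text{ at unboundedly many }\xi<\delta.\tag{$*$}$$

Let $\pi:N\to\bar N$ be the transitive collapse. Then $\pi(\lambda^+)=\delta$, and $\pi$ maps $I$ onto an interval $[\delta,\bar\beta)$. Let $\bar t=\pi[I\cap t]$.

Fix $\alpha\in I$. For large $i<j$ we have $t\cap\alpha=t^i\cap\alpha$. So $t\cap\alpha$ and $X_\alpha$ belong to $N$, and
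$$\pi(t\cap\alpha)=\bar t\cap\pi(\alpha),\qquad \pi(X_\alpha)=X_\alpha\cap\delta .$$
By elementarity, $\bar N$ regards $X_\alpha\cap\delta$ as the first $\delta$-code for $\pi(\alpha)$ in $L[\bar t\cap\pi(\alpha)]$. Being a code, and the relativized constructible hierarchy with its well-ordering, are absolute to $\bar N$. Therefore
$$X_\alpha\cap\delta=X(\delta,\bar t,\pi(\alpha)).$$
Now $(*)$ says that $s$ encodes $\bar t$ on $[\delta,\bar\beta)$. By (1.3), $L[s]$ contains $\bar t$ and the sequence of these codes.

Next, $\pi(Y)\in L^{\bar N}\subseteq L$. Since $Y\subseteq N$, the sets $\pi(Y)$ and $Y$ have the same order type. This order type belongs to $N\cap\lambda^+$, so it is less than $\delta$.

In $L[s]$, define a function $g$ on $(\pi(Y)\cap[\delta,\bar\beta))\setminus\bar t$ by
$$g(\bar\alpha)=\sup\{\xi<\delta: s\text{ copies }X(\delta,\bar t,\bar\alpha)\text{ at }\xi\}.$$
By $(*)$ its values are less than $\delta$. For each $i<j$, step (i) ensures that $\pi(y_i)$ is in its domain, and step (ii) ensures that $g(\pi(y_i))>\delta^i$. Thus $g$ maps a set of order type less than $\delta$ cofinally into $\delta$. This proves the Claim, and with it the Lemma. ∎

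**(2.5)** We return to $G$ and $W$ of (2.3). One more lemma will give the Theorem.

**Lemma.** *Let $f\in V[G]$ be a function from $\kappa_k$ to the ordinals. Then its range is contained in a set of $V$ which has cardinality at most $\kappa_k$ in $V$. If $f:\kappa_k\to2$, then $f\in L[W]$.*

*Proof.* If $p\in\mathbf P$ and $q\in\mathbf P_k$ extends $p|[k,\omega)$, then $(p|k)\cup q$ is a condition extending $p$. So restriction is a projection of $\mathbf P$ onto $\mathbf P_k$. Let $G_k$ be the induced generic filter. Then $G$ is $V[G_k]$-generic for
$$\mathbf Q=\{p\in\mathbf P:p|[k,\omega)\in G_k\}.$$

Two members of $\mathbf Q$ with the same strings at all levels below $k$ are compatible in $\mathbf Q$. To see this, extend their upper parts within $G_k$, and take the unions of their sets $F_n$ for $n<k$. There are $\kappa_{n+1}$ strings at level $n$, since $2^{\kappa_n}=\kappa_{n+1}$. Hence antichains of $\mathbf Q$ have cardinality at most $\kappa_k$ in $V[G_k]$.

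In $V[G_k]$, let $\dot f$ be a $\mathbf Q$-name for $f$, forced to take ordinal values, and values in $2$ if $f$ does. For each $\eta<\kappa_k$ choose a maximal antichain $A_\eta$ of conditions deciding $\dot f(\eta)$. Let
$$E=\{(\eta,\zeta,p|k):\eta<\kappa_k,\ p\in A_\eta,\ p\Vdash_{\mathbf Q}\dot f(\eta)=\zeta\}.$$
This is a subset of $V$ of cardinality at most $\kappa_k$. By (2.4), it belongs to $V$ and has cardinality at most $\kappa_k$ there. Its second coordinates cover the range of $f$.

Members of $\mathbf Q$ are obeyed at all levels $n\ge k$. So by (2.3), $f(\eta)=\zeta$ iff there is $(\eta,\zeta,u)\in E$ such that $u(n)$ is obeyed at level $n$ for every $n<k$. This defines $f$ from $E$ and $W_0,\dots,W_k$. If $f:\kappa_k\to2$, then $E\in(H_{\kappa_{k+1}})^V\subseteq L[W]$, and so $f\in L[W]$. ∎

*Proof of the Theorem.* There are at most $\kappa_{n+2}$ possible triples at level $n$. When all $F_n$ are empty, the $\kappa_{n+1}$ strings at each level can be chosen independently. Thus $\operatorname{card}\mathbf P=\mu^{\aleph_0}$. By the Covering Lemma, each countable subset of $\mu$ is contained in a constructible subset of $\mu$ of size at most $\aleph_1$. There are at most $\mu^+$ such sets, and $2^{\aleph_1}\le 2^\kappa<\mu$. Hence $\mu^{\aleph_0}=\mu^+=\kappa^{+(\omega+1)}$.

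By (2.4), $\mathbf P$ adds no $\kappa$-sequences of ordinals. Suppose that a regular cardinal $\theta$ of $V$ acquires cofinality $\tau<\theta$. The size of $\mathbf P$ gives $\theta\le\mu^+$. Since $\tau$ is regular in $V$, it follows that $\tau<\mu$. We cannot have $\tau\le\kappa$, so $\tau=\kappa_k$ for some $k$. This contradicts the Lemma. Thus cofinalities are preserved.

Each $W_n$ lies in $L[W]$ and collapses all ordinals of $[\kappa_n,\kappa_{n+1})$ to $\kappa_n$. Since cardinals are preserved, $\kappa_{n+1}=(\kappa_n^+)^{L[W]}$. So the sequence $(\kappa_n:n<\omega)$ belongs to $L[W]$. The decoding in (1.3) is uniform, so $(W_n:n<\omega)\in L[W]$ as well. As $W_n$ copies $Z$ at $\kappa_n$, we get $Z\in L[W]$. The description of $G$ in (2.3) gives $G\in V[W]$. This proves (a).

Clause (b) follows from (2.3) and (1.1).

For (c), let $\lambda=\kappa_k$. By the Lemma, every subset of $\lambda$ in $V[G]$ lies in $L[W]$. Since $W\subseteq\lambda^+$, the usual condensation argument puts it in $L_{\lambda^+}[W]$. Hence $H_{\lambda^+}=L_{\lambda^+}[W]$ and $2^\lambda=\lambda^+$. ∎

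**(2.6) Remarks.**

1. The set $W$ is disjoint from $\kappa$, and replacing it by $W\cup(Z\cap\kappa)$ preserves (a)–(c). If $H_\kappa=L_\kappa[Z\cap\kappa]$, as is assumed in (1.5) of [6], we then have $H_{\kappa_n}=L_{\kappa_n}[W]$ for all $n\le\omega$, including $n=0$.

2. If $V$ satisfies GCH, so does $V[G]$. No subsets of $\kappa$ are added, and (c) covers $[\kappa,\mu)$. At $\mu$ we have $2^\mu=\mu^{\aleph_0}=\mu^+$, since no $\omega$-sequences are added. Larger cardinals are handled by counting names.

3. The Claim in (2.4) treats all limit stages alike. Consequently (2.2) applies covering only above the lowest level, which is why $\kappa=\aleph_1$ is allowed. The proof also needs neither the regularity of $\kappa$ nor $2^{<\kappa}=\kappa$.

## REFERENCES

[1] A. Beller, R. Jensen and P. Welch, *Coding the Universe*, London Math. Soc. Lecture Note Series 47, Cambridge University Press, 1982.

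[2] K. Devlin and R. Jensen, *Marginalia to a theorem of Silver*, in Logic Conference, Kiel 1974, Lecture Notes in Math. 499, Springer, 1975, 115–142.

[3] S. D. Friedman, *A simpler proof of Jensen's coding theorem*, Ann. Pure Appl. Logic 70 (1994), 1–16; arXiv:math/9211204.

[4] S. D. Friedman, *Coding without fine structure*, J. Symbolic Logic 62 (1997), 808–815; arXiv:math/9509208.

[5] R. Jensen and R. Solovay, *Some applications of almost disjoint sets*, in Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 84–104.

[6] S. Shelah and L. J. Stanley, *Coding and reshaping when there are no sharps*, in Set Theory of the Continuum, MSRI Publications 26, Springer, 1992, 407–416; arXiv:math/9201249.

For [3], [4] and [6], statements and numbering refer to the arXiv versions.
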